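\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ham}{\mathrm{Ham}}

\begin{document}

\title[Extending Hamiltonian cyclic actions]{Extending Hamiltonian cyclic actions on irrational ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Hamiltonian diffeomorphism of finite order on an irrational ruled symplectic $4$-manifold lies in a Hamiltonian circle action for the same symplectic form. For order $k$, extension is always possible if and only if $b_2\le \ell(k)+2$, where $\ell(k)\asymp\log k$ is an explicit function coming from the Euclidean algorithm. Beyond this range, extension is decided by linear inequalities on the symplectic class. After a deformation of the form, every Hamiltonian cyclic action extends. We also characterize the periodic symplectomorphisms that are Hamiltonian, and show that non-cyclic finite groups of Hamiltonian diffeomorphisms extend to $\mathrm{SO}(3)$. All results hold for every base genus $g\ge1$.
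\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest way to produce a finite symmetry of a symplectic manifold is to restrict a continuous one. The following question, which goes back to Kedra, asks whether there is any other way.

\begin{question}\label{kedra}
Is every Hamiltonian diffeomorphism of finite order of a closed symplectic manifold $(M,\omega)$ contained in a Hamiltonian circle action?
\end{question}

When this holds for $f$, we say that $f$ \emph{extends for $\omega$}. Chiang and Kessler gave a positive answer for $S^2$-bundles over $S^2$ \cite{CKr}. They also found homologically trivial symplectic involutions that do not extend, on a six-point blowup of $\mathbb{CP}^2$ and on three-point blowups of $\Sigma\times S^2$ \cite{CK}. The first of these is known to be Hamiltonian \cite{AS,LLW}.

This article concerns irrational ruled symplectic $4$-manifolds, that is, $S^2$-bundles over a surface of genus $g\ge1$ and their blowups. Lindsay and Zhang \cite[Theorem 1.6]{LZ} proved that a homologically trivial symplectomorphism of order $k>2$ extends for \emph{some} invariant form, provided that $b_2=2$ and $g\ge2$. They constructed involutions for which this fails, without deciding whether these are Hamiltonian. They noted that their argument covers $b_2=3$, and asked what happens for $b_2\ge4$ and for odd orders.

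Our first result keeps the symplectic form fixed and gives the exact range. Starting with the pair $(1,1)$, allow the moves $(p,q)\mapsto(p+q,q)$ and $(p,q)\mapsto(p,p+q)$. For $k\ge2$, let $\ell(k)-1$ be the least number of moves needed to obtain an entry divisible by $k$. The first values are
\[
\begin{array}{c|cccccccccccc}
k&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
\ell(k)&2&3&4&4&6&5&5&6&6&6&6&6
\end{array}
\]

\begin{theorem}\label{main1}
Let $M$ be an irrational ruled $4$-manifold and let $k\ge2$.
\begin{enumerate}
\item If $b_2(M)\le\ell(k)+2$, then for every symplectic form $\omega$ on $M$, every Hamiltonian diffeomorphism of order $k$ extends for $\omega$.
\item If $b_2(M)>\ell(k)+2$, then for some K\"ahler form $\omega$ on $M$ there is a Hamiltonian diffeomorphism of order $k$ that does not extend for $\omega$.
\end{enumerate}
Moreover, $\log k/\log\frac{1+\sqrt5}{2}\le\ell(k)\le c\log k$ for an absolute constant $c$.
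\end{theorem}

In particular, Question \ref{kedra} has a positive answer on these manifolds when $b_2\le4$, and it has counterexamples of every order.

The second result identifies the periodic maps that are Hamiltonian. It also removes the restrictions on $b_2$ and $g$ from the theorem of Lindsay and Zhang. Call a homologically trivial symplectomorphism of finite order \emph{split} if its fixed point set has two components of positive genus.

\begin{theorem}\label{main2}
Let $f$ be a homologically trivial symplectomorphism of order $k\ge2$ of an irrational ruled symplectic $4$-manifold $(M,\omega)$. The following are equivalent:
\begin{enumerate}
\item $f$ is a Hamiltonian diffeomorphism of $(M,\omega)$;
\item $f$ is split;
\item $f$ extends for a form joined to $\omega$ by a path of $f$-invariant symplectic forms.
\end{enumerate}
These conditions hold whenever $k>2$, unless $g=1$, $b_2(M)=2$ and $f$ has no fixed point.
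\end{theorem}

The involutions of \cite[Theorem 4.1]{LZ} have connected fixed point set, so they are not Hamiltonian.

For an individual map, the obstruction to keeping the form comes from fixed spheres. These always have negative square, and we put
\[
e(f)=\sum_B(-B^2-1),
\]
where $B$ runs over the spheres among the components of $\Fix(f)$.

\begin{theorem}\label{main3}
Let $f\neq\mathrm{id}$ be a Hamiltonian diffeomorphism of finite order of an irrational ruled symplectic $4$-manifold $(M,\omega)$.
\begin{enumerate}
\item If $e(f)=0$, then $f$ extends for $\omega$.
\item If $e(f)>0$, then $\omega$ can be deformed through invariant symplectic forms to a K\"ahler form for which $f$ is Hamiltonian but does not extend.
\item In general, $f$ extends for $\omega$ if and only if $[\omega]$ satisfies one of the $2^{e(f)}$ systems of linear inequalities in Theorem \ref{criterion}.
\end{enumerate}
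\end{theorem}

Finally, \cite[Theorem 1.7]{LZ} gives homologically trivial actions of $\Z_2\times\Z_2$ that do not extend to $\mathrm{SO}(3)$. This cannot happen inside the Hamiltonian group.

\begin{theorem}\label{main4}
Let $(M,\omega)$ be irrational ruled and let $G\subset\Ham(M,\omega)$ be finite and not cyclic. Then $(M,\omega)$ is equivariantly symplectomorphic to $\Sigma\times S^2$ with a product form, where $G$ acts by rotations of $S^2$. In particular, the action extends to a Hamiltonian action of $\mathrm{SO}(3)$.
\end{theorem}

As in \cite{LZ}, we start from Zhang's fibration by holomorphic spheres \cite{Zh}. The main additional tool is a Nakai--Moishezon criterion for arbitrary tamed almost complex structures on $M$ (Section \ref{sec:tame}). It gives an equivariant version of McDuff's theorem \cite{Mciso} that deformation implies isotopy (Section \ref{sec:def}), and this reduces the extension problem to algebraic models (Section \ref{sec:ext}). The non-extendable actions use the idea of Chiang and Kessler \cite{CK} of blowing up a general point of an isotropy sphere. Theorem \ref{main2} is proved in Section \ref{sec:ham}, and the other proofs are completed in Section \ref{sec:final}. We do not treat rational surfaces.

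\section{Preliminaries}

Throughout, $(M,\omega)$ is irrational ruled with base genus $g\ge1$ and fiber class $F$, and $n=b_2(M)-2$. We identify $H^2$ with $H_2$ and write
\[
\mathcal P=\{a\in H^2(M,\R)\mid a^2>0,\ a\cdot F>0\}.
\]
The \emph{exceptional classes}, those of symplectic spheres of square $-1$, are $E_i$ and $F-E_i$ for $1\le i\le n$, where the $E_i$ come from any presentation of $M$ as a blowup of an $S^2$-bundle. A class orthogonal to $F$ and to all $E_i$ is a multiple of $F$.

\subsection{Almost complex structures}
A \emph{curve} is an irreducible, possibly singular, closed $J$-holomorphic curve. It is \emph{negative} if its square is negative. A class is \emph{effective} if it is a sum of classes of curves.

\begin{theorem}[{\cite[Theorem 1.2]{Zh}, see also \cite[Section 2.2]{LZ}}]\label{fibration}
For every tamed $J$ there is a continuous map $\pi:M\to\Sigma$ to a surface of genus $g$, inducing an isomorphism on $H_1$, whose fibers are connected unions of embedded $J$-holomorphic spheres. With suitable positive multiplicities, each fiber represents $F$. All but finitely many fibers are smooth, and near these $\pi$ is a smooth bundle. If $n=0$, all fibers are smooth.
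\end{theorem}

Thus a curve $C$ is either \emph{vertical}, meaning that it lies in a fiber and $C\cdot F=0$, or \emph{horizontal}, with $C\cdot F>0$. The vertical negative curves are the components of the singular fibers.

\begin{theorem}\label{effective}
Let $J$ be tamed by $\omega$.
\begin{enumerate}
\item \cite{LL,Mciso} Exceptional classes are effective, and so are all large multiples of an integral class in $\mathcal P$.
\item \cite[Lemma 1.2]{Pi} An exceptional class of minimal $\omega$-area is represented by an embedded $J$-holomorphic sphere.
\end{enumerate}
\end{theorem}

Exceptional classes are orthogonal to $F$, so they are sums of vertical curves.

Taming is an open condition, and it is convex in the form. Partitions of unity and averaging therefore give the following.

\begin{lemma}\label{convex}
Let $J_z$ be a smooth family over an interval or a disc, each member of which is tamed by a symplectic form in the class $a$. Any smooth choice of such forms over the boundary extends to the whole family. The same holds equivariantly for a finite group preserving $a$.
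\end{lemma}

\subsection{Finite actions and equivariant blowups}\label{blowups}
All actions are effective and symplectic. Two invariant forms are \emph{equivalent} if they are joined by a path of invariant symplectic forms. Two manifolds with actions are equivalent if there is an equivariant diffeomorphism under which the forms are equivalent.

We call a homologically trivial finite action \emph{fiberwise} if every element has a fixed point. A periodic homeomorphism of $\Sigma$ acting trivially on $H_1$ is the identity if $g\ge2$, and is the identity or fixed point free if $g=1$. Hence a fiberwise action preserves every fiber of $\pi$, for every invariant tamed $J$; see \cite[Proposition 3.1]{LZ}. It also follows that a homologically trivial action is fiberwise if $g\ge2$. The same is true if $g=1$ and $n\ge1$, because the Lefschetz number is then $\chi(M)=n$.

By positivity of intersections, a homologically trivial action preserving $J$ preserves every negative curve. By Theorem \ref{effective}(2), it therefore preserves an exceptional sphere of minimal area if $n\ge1$.

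We use the standard blowup construction \cite[Section 7.1]{MS}, which is $\mathrm U(2)$-equivariant, for finite groups and for the circle. An invariant exceptional sphere can be blown down to a ball on which the group acts unitarily. The result depends only on the equivariant symplectic isotopy class of the sphere. Conversely, the equivalence class of a blowup depends only on the equivalence class of the original manifold and on the component of the fixed point set containing the center. Indeed, one may shrink the ball, and small invariant Darboux balls can be carried along any path of forms and fixed points. For a K\"ahler surface one obtains the class of the complex blowup with an invariant K\"ahler form.

\section{Taming classes on irrational ruled $4$-manifolds}\label{sec:tame}

\subsection{Inflation along singular curves}
For embedded curves, the next lemma is the tame inflation lemma of McDuff \cite{Mcsacs} and Buse \cite{Bu}, whose proof was completed by Chakravarthy, Payette and Pinsonnault \cite{CPP}. Inflation along nodal configurations is studied in \cite{MO}. We need arbitrary singularities, with $J$ unchanged. The slow logarithmic cutoff in Step 3 comes from the embedded case.

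\begin{lemma}\label{inflation}
Let $J$ be tamed by $\omega$, let $C$ be a curve, and let $t>0$ satisfy $\omega(C)+tC^2>0$. Then $J$ is tamed by a symplectic form in the class $[\omega]+tC$.
\end{lemma}

\begin{proof}
Let $P$ be the finite set of singular points of $C$.

\emph{Step 1: a defining section.} We construct a Hermitian line bundle $L$ on a neighborhood $U$ of $C$ and a Lipschitz section $s$ with zero set $C$. The section will be smooth near $C\setminus P$, with surjective complex linear derivative along $C\setminus P$, and will satisfy
\begin{equation}\label{dbar}
|\bar\partial_Js|\le c|s|\quad\text{almost everywhere.}
\end{equation}
We shrink $U$ freely, so the existence of $c$ does not depend on the connection.

Near $p\in P$ choose smooth coordinates $(z,w)$ such that $J$ is standard at $p$, each disc $\{z=\mathrm{const}\}$ is $J$-holomorphic with holomorphic coordinate $w$, and $\{z=0\}$ is tangent to no branch of $C$; see \cite[Section 5]{Ta}. Each branch has a smooth parametrization $\xi\mapsto v\xi^\mu+O(|\xi|^{\mu+1})$ with $dz(v)\ne0$. Hence, over a small punctured $z$-disc, $C$ is locally a union of disjoint graphs $w=w_j(z)$, where the $dw_j$ are bounded and $w_j\to0$ as $z\to0$. Put
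\[
s_p(z,w)=\prod_j\bigl(w-w_j(z)\bigr).
\]
This function extends continuously over $z=0$ and has bounded derivative elsewhere, so it is Lipschitz. At the point $(z,w_j(z))$ the form $dw-dw_j$ is $J$-linear, because its kernel is a complex line and it is complex linear on the complementary line $\ker dz$. Its coefficients do not depend on $w$, and $J$ is smooth. Therefore $|\bar\partial_J(w-w_j)|\le c|w-w_j|$, and $s_p$ satisfies \eqref{dbar}.

On a tubular neighborhood of a large compact part of $C\setminus P$, take the pullback of the complex normal bundle and its tautological section $s_0$. This satisfies \eqref{dbar} because $\bar\partial_Js_0$ is smooth and vanishes on $C$. The overlaps with the charts above can be taken to be thin neighborhoods of annuli in $C$. There we trivialize the normal bundle by $ds_p$, which defines $L$. On the overlaps $s_p-s_0=O(|s_0|^2)$, so a partition of unity gives the required $s$. The pullback by $s$ of the Thom class of $L$ is dual to $C$.

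\emph{Step 2: a connection.} We choose a unitary connection whose Chern form $\theta$ is such that $\omega+t\theta$ tames $J$ at all points of $C$. Start with a connection that is flat near $P$. We may change $\theta$ by any exact form. The surface $C\setminus P$ is connected and $\int_C(\omega+t\theta)>0$. So, after adding the differential of a $1$-form vanishing near $P$, we may assume that $\omega+t\theta$ is positive on $T(C\setminus P)$.

Let $\chi\ge0$ be a cutoff function, supported where $s$ is smooth and away from $P$, and equal to $1$ on $C\cap\operatorname{supp}\theta$. At points of $C$,
\[
d\bigl(\chi\operatorname{Im}(\bar s\nabla s)\bigr)=2\chi\operatorname{Re}\nabla s\wedge\operatorname{Im}\nabla s .
\]
This is non-negative on complex lines, and where $\chi>0$ it vanishes on no complex line except $TC$. By compactness, adding a large multiple of it to $\theta$ achieves our aim. After shrinking $U$, convexity gives $\kappa>0$ with
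\begin{equation}\label{kappa}
(\omega+t\lambda\theta)(v,Jv)\ge\kappa|v|^2\quad\text{on $U$, for all }\lambda\in[0,1].
\end{equation}

\emph{Step 3: a Thom form.} Off the zero section of $L$, let $\rho$ be the logarithm of the norm and let $\alpha$ be the angular connection form, so that $d\alpha=-2\pi\theta$. Given $\delta>0$, choose a smooth function $\phi:\R\to[0,1]$ with $-\delta\le\phi'\le0$, equal to $1$ near $-\infty$ and to $0$ on $[\rho_0,\infty)$. Here $\rho_0$ is so negative that $\{|s|\le2e^{\rho_0}\}$ is compact in $U$. Then
\[
\Theta=\phi(\rho)\theta-\frac{\phi'(\rho)}{2\pi}\,d\rho\wedge\alpha
\]
is a smooth closed Thom form.

Since $s$ is Lipschitz, mollification gives smooth sections $\tilde s$ converging uniformly to $s$, with $|\bar\partial_J\tilde s|\le c|s|+o(1)$ uniformly. The support of $\phi'$ is compact. We can thus choose $\tilde s$ with $|\bar\partial_J\tilde s|\le2c|\tilde s|$ wherever $\phi'(\log|\tilde s|)\ne0$. At such points $\tilde s^*(d\rho+i\alpha)=\nabla\tilde s/\tilde s$, and so
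\[
\tilde s^*(d\rho\wedge\alpha)(v,Jv)=\frac{|\partial_J\tilde s(v)|^2-|\bar\partial_J\tilde s(v)|^2}{|\tilde s|^2}\ge-4c^2|v|^2 .
\]
By \eqref{kappa}, the form $\omega+t\,\tilde s^*\Theta$ tames $J$ if $2tc^2\delta<\pi\kappa$. It equals $\omega$ outside a compact subset of $U$ and has the required class.
\end{proof}

\subsection{A Nakai--Moishezon criterion}
Criteria of the following kind were obtained by inflation in \cite{Zhc} for certain rational and ruled surfaces. For the related comparison of taming and compatible forms see \cite{OA}, which we do not use.

\begin{theorem}\label{NM}
Let $J$ be tamed by $\omega$. A class $a\in\mathcal P$ contains a symplectic form taming $J$ if and only if $a\cdot C>0$ for every negative curve $C$.
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, by the light cone lemma $a$ is also positive on curves of non-negative square. Choose $\delta>0$ with $a-\delta[\omega]\in\mathcal P$. As $\mathcal P$ is an open cone, this class is a positive combination of integral classes in $\mathcal P$. By Theorem \ref{effective}(1),
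\[
a=\delta[\omega]+\sum_i t_iC_i
\]
for finitely many curves $C_i$ and numbers $t_i>0$. The segment from $\delta[\omega]$ to $a$ lies in the open set of classes that are positive on all $C_i$. For large $N$, so does the polygonal path obtained by adding the classes $t_iC_i/N$ in turn, $N$ times over. Apply Lemma \ref{inflation} to each of its edges.
\end{proof}

\section{Deformations of invariant symplectic forms}\label{sec:def}

In this section a finite group $G$ acts fiberwise on $(M,\omega)$. An \emph{isotropy curve} is a two-dimensional component of the fixed point set of a non-trivial element. It is holomorphic for every invariant tamed $J$, and its orientation is constant along paths of invariant forms.

\begin{definition}
Let $J$ be invariant and tamed. A vertical negative curve is \emph{stable} if its normal Cauchy--Riemann operator is surjective on $G$-invariant sections. We call $J$ \emph{regular} if all vertical negative curves are stable and all horizontal negative curves are isotropy curves.
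\end{definition}

By the implicit function theorem, a stable curve persists under small invariant perturbations of $J$. A vertical negative isotropy curve is stable, since the target of its normal operator has no non-zero invariant elements.

\begin{prop}\label{regular}
Regular structures are dense among invariant $\omega$-tame structures. If $\omega_t$, $0\le t\le1$, is a path of invariant symplectic forms, then regular structures $J_0,J_1$ tamed by $\omega_0,\omega_1$ are joined by a path of regular structures $J_t$ tamed by $\omega_t$. The set $\mathcal N$ of classes of negative $J_t$-curves does not depend on $t$.
\end{prop}

\begin{proof}
Let $C$ be a negative curve that is not an isotropy curve, with normalization $u:\hat C\to M$. Then $G$ acts effectively on $\hat C$, and $u$ is equivariant. All but finitely many points of $\hat C$ are injective points whose image has trivial stabilizer. Perturbations of $J$ near such a point extend invariantly, so the usual transversality argument \cite[Chapter 3]{MSJ} applies to the moduli spaces of these equivariant maps. For generic $J$, and in the interior of a generic path, each such $u$ therefore has invariant index at least $-1$. This index is an even number $2I$, so $I\ge0$.

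If $C$ is vertical, then $2I$ is the index of the normal operator on invariant sections. That operator is injective because $C^2<0$. Hence it is surjective, and $C$ is stable.

Suppose that $C$ is horizontal. Then $\pi\circ u$ descends to a map $\hat C/G\to\Sigma$ of non-zero degree, so $\hat C/G$ has genus $h\ge1$. At a point $z\in\hat C$ with stabilizer of order $r>1$, take the generator acting on $T_z\hat C$ by $e^{2\pi i/r}$. Write its eigenvalues on $T_{u(z)}M$ as $e^{2\pi iw_j(z)/r}$, with $0\le w_j(z)<r$ for $j=1,2$. They are not both $1$. An invariant holomorphic section of a line of weight $w$ is locally $\xi^w$ times a function of $\xi^r$. Riemann--Roch on $\hat C/G$, applied to the invariant sections of $u^*TM$ and $T\hat C$, thus gives
\[
|G|\,I=c_1(C)-\chi(\hat C)-\sum_z\bigl(w_1(z)+w_2(z)-1\bigr)+|G|(1-h).
\]
The right side is at most $c_1(C)-\chi(\hat C)$, which is at most $C^2<0$ by adjunction. This contradicts $I\ge0$ and proves the first two statements.

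The horizontal negative curves of $J_t$ are isotropy curves, so they do not depend on $t$. The vertical negative curves $C_i$ of $J_{t_0}$ persist for $t$ near $t_0$. Suppose that $C$ is a further vertical negative $J_t$-curve. Then $C\cdot C_i\ge0$ for all $i$. Each $C_i$ occurs in a positive combination of these curves equal to $F$, and $C\cdot F=0$, so $C\cdot C_i=0$ for all $i$. Exceptional classes are sums of vertical $J_{t_0}$-curves, so $C$ is orthogonal to them. Hence $C$ is a multiple of $F$, contradicting $C^2<0$. Thus $\mathcal N$ is locally constant.
\end{proof}

\begin{cor}\label{positive}
Let $J$ be invariant and tamed by a form equivalent to $\omega$. The class of every stable $J$-curve belongs to $\mathcal N$ and has positive $\omega$-area.
\end{cor}

\begin{proof}
The curve persists for a nearby regular structure. Every class in $\mathcal N$ is represented by a curve for a regular $\omega$-tame structure.
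\end{proof}

\begin{theorem}\label{isotopy}
If two equivalent invariant forms $\omega_0,\omega_1$ are cohomologous, then $\psi^*\omega_1=\omega_0$ for a diffeomorphism $\psi$ that is equivariantly isotopic to the identity.
\end{theorem}

\begin{proof}
Take $J_t$ as in Proposition \ref{regular}. The class $[\omega_0]$ is positive on $\mathcal N$, so by Theorem \ref{NM} it contains a form taming $J_t$, for every $t$. Lemma \ref{convex} gives a path of cohomologous invariant symplectic forms from $\omega_0$ to $\omega_1$. Now apply Moser's argument equivariantly.
\end{proof}

\section{Extension of split cyclic actions}\label{sec:ext}

\subsection{Fixed point sets and algebraic models}
Let $f$ generate a fiberwise action of order $k\ge2$. Fix a sequence of equivariant blowdowns
\begin{equation}\label{sequence}
M=M_n\longrightarrow M_{n-1}\longrightarrow\dots\longrightarrow M_0,
\end{equation}
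in which $M_i\to M_{i-1}$ contracts an exceptional sphere of minimal area, of class $E_i$. We write $f$ also for the induced maps. Let $Z_i$ be the component of $\Fix(f)$ in $M_{i-1}$ containing the center of the $i$th blowup.

The description of $M_0$ in the next lemma is essentially that of \cite[Sections 3.3 and 5]{LZ}.

\begin{lemma}\label{minimal}
Either $f$ is split, or $k=2$ and $\dim H_*(\Fix(f),\mathbb Q)=4g+n$.

If $f$ is split, then $M_0$ is equivalent to a K\"ahler surface $X_0=\mathbb P(L\oplus\mathcal O)$, on which $f$ multiplies $L$ by a primitive $k$th root of unity $\zeta$. If $f$ lies in a Hamiltonian circle action on $M_0$, the equivalence can be chosen to identify this circle with the unit scalars of $L$.
\end{lemma}

\begin{proof}
For an invariant tame $J$, the map $\pi:M_0\to\Sigma$ is a smooth bundle of Riemann spheres. For each power of $f$, the set of fibers on which it acts trivially is open and closed. So $f$ is a M\"obius transformation of order $k$ on every fiber, and $\Fix(f)\to\Sigma$ is an unbranched double cover. The multipliers at the two fixed points of a fiber are $\zeta^{\pm1}$. The cover is therefore disconnected if $k>2$. If it is connected, it has genus $2g-1$ and total Betti number $4g$.

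Blowing up a point of a fixed surface adds an isolated fixed point. Blowing up an isolated fixed point replaces it by two points or by a sphere. In each case the total Betti number of $\Fix(f)$ increases by one, and no component of positive genus is created. This proves the first statement.

If $f$ is split, its fixed point set in $M_0$ consists of two sections $S,S'$. They reduce the structure group to $\C^*$. Hence $M_0\cong\mathbb P(L\oplus\C)$ by an equivariant diffeomorphism that is holomorphic on fibers, where $L$ is the normal bundle of $S$. Holomorphic structures on $\Sigma$ and $L$ give the complex surface $X_0$. For a positive area form $\beta$ on $\Sigma$, the forms $\omega+t\pi^*\beta$, $t\ge0$, are invariant and symplectic. They tame the complex structure of $X_0$ for large $t$, and are then joined linearly to an invariant K\"ahler form.

Given a Hamiltonian circle action containing $f$, choose $J$ invariant under it. Its elements of finite order preserve each fiber, hence so does the whole circle. It therefore fixes $S$ and $S'$ and acts on $L$ with weight $\pm1$, and the construction is equivariant.
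\end{proof}

For the rest of this section $f$ is split. We denote its fixed surfaces of positive genus, at every stage, by $S$ and $S'$.

\begin{definition}
A \emph{model} of $f$ is a sequence of complex blowups $X=X_n\to\dots\to X_0$ whose $i$th center lies in the fixed component corresponding to $Z_i$. If $Z_i$ is $S$ or $S'$, we require the center to lie in a smooth fiber.
\end{definition}

The correspondence of components is defined inductively: new fixed components are labelled by the eigenvalues of $df$ at the center. By Section \ref{blowups}, every model, with an invariant K\"ahler form, is equivalent to $(M,\omega)$ by a diffeomorphism matching $S$, $S'$, $F$ and the $E_i$. We identify it with $M$ in this way.

The essential choices occur when $Z_i$ is a sphere. A fixed sphere has square $-1$ when it is created, so this happens for exactly $e(f)$ indices. A model is \emph{general} if each center on a fixed sphere lies on no other fiber component. It is a \emph{circle model} if all centers are fixed by the circle action lifted from $X_0$.

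We recall the structure of circle models; compare \cite{Kar}. Every singular fiber is a chain running from $S$ to $S'$. The circle fixes exactly $S$, $S'$ and the nodes, and it rotates a component of multiplicity $m$ with weight $m$. Indeed, the first blowup in a fiber produces two components of multiplicity one. Blowing up a node with weights $(-p,q)$ produces a component of multiplicity $p+q$ and nodes with weights $(-p,p+q)$ and $(-p-q,q)$. In particular, all multiplicities are at most $2^n$, and $f$ fixes a component pointwise exactly when $k$ divides its multiplicity.

Isolated fixed points of $f$ are fixed by the circle, and each fixed sphere contains two fixed points of the circle. Thus there are $2^{e(f)}$ choices of circle model, apart from $X_0$ and the positions of the centers on $S\cup S'$. The classes of the fiber components depend only on these $2^{e(f)}$ choices.

\begin{lemma}\label{stable}
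Let $X$ be obtained from $X_0$ by successive blowups at fixed points of a non-trivial finite subgroup $G$ of the circle. Suppose that no center lies both on a $G$-fixed curve and on a different vertical negative curve. Then all vertical negative curves of $X$ are stable. In particular, this holds in a general model.
\end{lemma}

\begin{proof}
We show by induction that $H^1(C,N_C)^G=0$ for each such curve. When it first appears as a negative curve, its normal bundle is $\mathcal O(-1)$. Blowing up $p\in C$ replaces $N_C$ by $N_C(-p)$, and there is an equivariant exact sequence
\[
N_C|_p\longrightarrow H^1(C,N_C(-p))\longrightarrow H^1(C,N_C).
\]
The group acts non-trivially on the line $N_C|_p$, since otherwise $p$ would lie on a fixed curve other than $C$. Taking invariants completes the induction.
\end{proof}

\subsection{The extension criterion}
The necessity part of the next theorem uses the method of Pinsonnault \cite{Pi} and Holm--Kessler \cite{HK} of blowing down circle actions along spheres of minimal area.

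\begin{theorem}\label{criterion}
A split map $f$ extends for $\omega$ if and only if, for one of the $2^{e(f)}$ circle models, $[\omega]$ is positive on every component of every singular fiber. In that case $\omega$ tames an invariant complex structure on $M$ that is equivariantly isomorphic to a circle model.
\end{theorem}

\begin{proof}
Suppose that the inequalities hold for the circle model $X$. Negative curves in $X$ are invariant under the circle. A horizontal one meets each fiber in a finite invariant set, so it is $S$ or $S'$. These have positive $\omega$-area. By Theorem \ref{NM} and averaging, $[\omega]$ contains a circle-invariant form $\omega_1$ taming the complex structure of $X$. The circle action is Hamiltonian for $\omega_1$. Indeed, the closed $1$-form dual to its generator vanishes on $S$, and $H^1(X,\R)\to H^1(S,\R)$ is injective.

The form $\omega_1$ is joined linearly to an invariant K\"ahler form, so it is equivalent to $\omega$. Theorem \ref{isotopy} gives a diffeomorphism $\psi$ commuting with $f$ and satisfying $\psi^*\omega_1=\omega$. Pull back the circle action and the complex structure by $\psi$.

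Conversely, suppose that $f$ lies in a Hamiltonian circle action. Choose a path of $f$-invariant $\omega$-tame structures, starting at one for which the sphere contracted by $M_n\to M_{n-1}$ is holomorphic and ending at a circle-invariant one. By Theorem \ref{effective}(2) and automatic transversality, $E_n$ is represented along the path by a smooth family of embedded $f$-invariant spheres. This family is induced by a symplectic isotopy commuting with $f$. After conjugating the circle action, we may therefore assume that it preserves the given sphere. It then descends to $M_{n-1}$ and fixes the center in $Z_n$.

Repeat this down to $M_0$. By Lemma \ref{minimal} and Section \ref{blowups}, $(M,\omega)$ is equivalent to a circle model $X$ as a manifold with circle action. Let $N>2^n$ be prime. At every stage the only curves fixed by $\Z_N\subset S^1$ are $S$ and $S'$, so Lemma \ref{stable} applies to $\Z_N$. Corollary \ref{positive} for this group gives the inequalities.
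\end{proof}

\begin{cor}\label{ezero}
If $f$ is split and $e(f)=0$, then $f$ extends for $\omega$.
\end{cor}

\begin{proof}
A circle model is then also general. Apply Lemma \ref{stable}, Corollary \ref{positive} and Theorem \ref{criterion}.
\end{proof}

\subsection{Forms for which the action does not extend}

\begin{prop}\label{epositive}
If $f$ is split and $e(f)>0$, then $\omega$ is equivalent to an invariant K\"ahler form $\omega'$ for which $f$ does not extend.
\end{prop}

\begin{proof}
Take a general model $X$ and consider its first blowup at a point of a fixed sphere. Before it, the fiber in question is a chain from $S$ to $S'$, and this blowup attaches a leaf to the chain. Later blowups attach leaves or subdivide edges of the dual tree. So in $X$ this fiber has a component outside the chain $\Gamma$ that joins $S$ to $S'$. We regard $\Gamma$ as a reduced divisor.

Assign positive rational numbers to the components of the singular fibers so that each fiber, counted with multiplicities, has total $1$. Because of the extra component, we can make the total on $\Gamma$ smaller than $2^{-n}$. The only relations among the classes of these components say that the fibers are homologous, so some rational class takes these values. It is ample on every fiber, and hence becomes ample after adding a large multiple of $F$. We obtain an invariant K\"ahler form $\omega'$ with
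\[
\omega'(F)=1,\qquad\omega'(\Gamma)<2^{-n}.
\]

Suppose that $f$ extends for $\omega'$. By Theorem \ref{criterion}, applied to $(M,\omega')$, this form tames an invariant $J_\infty$ whose fibers are chains from $S$ to $S'$ with multiplicities at most $2^n$. Choose regular $\omega'$-tame structures $J_j\to J_\infty$. By Lemma \ref{stable} and Corollary \ref{positive}, the classes of the components of $\Gamma$ are represented by $J_j$-holomorphic spheres. Their intersection numbers show that their union is connected and meets $S$ and $S'$.

By Gromov compactness, $\Gamma$ is represented by a connected union of $J_\infty$-curves meeting $S$ and $S'$. Since $\Gamma\cdot F=0$, this union lies in one fiber. It joins the two ends of that chain, so it contains every component. Hence $\omega'(F)\le2^n\omega'(\Gamma)<1$, a contradiction.
\end{proof}

\section{Periodic Hamiltonian diffeomorphisms}\label{sec:ham}

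\subsection{The obstruction from fixed points}

\begin{prop}\label{arnold}
A Hamiltonian diffeomorphism $f$ of order $k\ge2$ is split.
\end{prop}

\begin{proof}
Extend a perfect Morse function on $\Fix(f)$ to an $f$-invariant function $H$ on $M$, with Hamiltonian flow $\varphi^t$. This flow commutes with $f$, so a fixed point of $f\varphi^\delta$ is fixed by $\varphi^{k\delta}$. For small $\delta>0$ it is thus a critical point of $H$, and then it is fixed by $f$. Hence the fixed points of $f\varphi^\delta$ are the critical points of $H|_{\Fix(f)}$. They are non-degenerate, since $df$ has no eigenvalue $1$ normal to $\Fix(f)$. The homological Arnold inequality for non-degenerate Hamiltonian diffeomorphisms \cite{FO} gives
\[
\dim H_*(\Fix(f),\mathbb Q)\ge\dim H_*(M,\mathbb Q)=4g+n+4.
\]
In particular $f$ is fiberwise, and it is split by Lemma \ref{minimal}.
\end{proof}

For the converse we shrink the smallest exceptional spheres and follow the symplectic isotopy class of $f$. This class could change when a sphere of square $-2$ or a torus of square $-1$ reaches area zero. Such tori are the source of the elliptic twists of Shevchishin and Smirnov \cite{SS}. We first show that a split action keeps their areas positive.

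\subsection{Areas of $(-1)$-tori}
Let $f$ be split. Call an index $i$ in \eqref{sequence} \emph{interior} if $Z_i$ is neither $S$ nor $S'$.

\begin{lemma}\label{interior}
For every interior $i$ there is a non-interior $p$ with
\[
\omega(E_i)<\min\{\omega(E_p),\ \omega(F-E_p)\}.
\]
\end{lemma}

\begin{proof}
In a general model, let $p$ be the first blowup in the fiber containing the $i$th center. It is the only non-interior blowup in that fiber. It creates components of classes $E_p$ and $F-E_p$, whose node is their only fixed point outside $S\cup S'$. The $i$th center lies over this node. Hence $E_p-E_i$ and $F-E_p-E_i$ are non-empty sums of vertical negative curves. Apply Lemma \ref{stable} and Corollary \ref{positive}.
\end{proof}

\begin{lemma}\label{tori}
Suppose that $g=1$ and that $\omega$ is preserved by a split map. Let $C$ be an integral class with $C^2=c_1(C)=-1$, $C\cdot F>0$, and $C\cdot E\ge0$ for all exceptional classes $E$. Then $\omega(C)>0$.
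\end{lemma}

\begin{proof}
Since $g=1$, we have $c_1=S+S'-\sum_{i\text{ interior}}E_i$. Put $d=C\cdot F$ and $m_i=C\cdot E_i$, so that $0\le m_i\le d$. Every class $A$ on $M_0$ satisfies $A^2=(A\cdot F)c_1(A)$. This gives the following identity, valid for all classes on $M$:
\begin{equation}\label{identity}
C^2-d\,c_1(C)=\sum_im_i(d-m_i).
\end{equation}

\emph{Case 1: $d=1$.} We use induction on the number of interior $i$ with $m_i=1$. If there are none, then $C\cdot S+C\cdot S'=-1$, and we may assume $C\cdot S\le-1$. Let $D$ be the sum of the exceptional classes $E$ with $S\cdot E=1$ and $C\cdot E=0$. Then $C-S-D$ is orthogonal to $F$ and to all exceptional classes, so it equals $xF$. Pairing with $C$ gives $x=-1-C\cdot S\ge0$. Hence $\omega(C)\ge\omega(S)>0$.

If $m_i=1$ for an interior $i$, take $p$ from Lemma \ref{interior}, and let $E\in\{E_p,F-E_p\}$ satisfy $C\cdot E=0$. The class $C'=C-E+E_i$ has $C'^2=c_1(C')=-1$, $C'\cdot E=1$ and $C'\cdot E_i=0$. The inductive hypothesis applies to it, and $\omega(C)>\omega(C')>0$.

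\emph{Case 2: $d\ge2$.} The sum in \eqref{identity} equals $d-1$, and each non-zero term is at least $d-1$. After renumbering, we can therefore choose $E_j'\in\{E_j,F-E_j\}$ with $C\cdot E_1'=1$ and $C\cdot E_j'=0$ for $j>1$. The orthogonal complement of the $E_j'$ is a unimodular lattice with a basis $Y,F$, where $Y\cdot F=1$ and $Y^2\in\{0,-1\}$. It contains $C+E_1'$, which has square zero.

If $Y^2=0$, then $C=dY-E_1'$. By \eqref{identity}, Case 1 applies to $Y-E_1'$. So $\omega(Y)>\omega(E_1')$ and $\omega(C)>0$. If $Y^2=-1$, then $C=dY+\frac d2F-E_1'$. Now Case 1 applies to $Y$, and $\omega(C)>\omega(F-E_1')>0$.
\end{proof}

\subsection{Varying the symplectic form}
The next argument follows McDuff's approach to the stability of symplectomorphism groups \cite{Mcsacs}; see also \cite{ALLP,BL}. We write $\Symp_0$ for the identity component of the symplectomorphism group.

\begin{prop}\label{stability}
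Let $f$ be split and let $\omega_t$ be a path of invariant symplectic forms. Suppose that for all exceptional classes $E,E'$, the sign ($+$, $0$ or $-$) of $\omega_t(E-E')$ does not depend on $t$. If $f\in\Symp_0(M,\omega_t)$ for one $t$, then this holds for all $t$.
\end{prop}

\begin{proof}
Nearby forms tame a common invariant $J$. It therefore suffices to take two forms of the path, say $\omega_0$ and $\omega_1$, taming the same invariant $J$, and to assume $f\in\Symp_0(M,\omega_0)$. Let $h_\tau$ be a path in this group from the identity to $f$. Then $h_\tau^*J$ is a loop in the contractible space of $\omega_0$-tame structures. Fill it with a disc $J_z$ that is generic in its interior. No invariance is imposed on $J_z$.

Let $z$ be an interior point, and let $C$ be a negative $J_z$-curve of geometric genus $\gamma$. Genericity gives $2(c_1(C)+\gamma-1)\ge-2$. By adjunction,
\[
C^2=c_1(C)+2\gamma-2+2\delta(C)\ge\gamma-2+2\delta(C),
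\]
where the integer $\delta(C)\ge0$ vanishes only for embedded curves. So $C$ is an embedded sphere of square $-1$ or $-2$, or an embedded torus of square $-1$.

In each case $\omega_1(C)>0$. A sphere of square $-1$ is exceptional. A sphere of square $-2$ is vertical with $c_1(C)=0$, so its class is $\pm(E_i-E_j)$ or $\pm(F-E_i-E_j)$. This is a difference of exceptional classes with positive $\omega_0$-area, and the hypothesis applies. A torus is horizontal, which forces $g=1$. It meets exceptional classes non-negatively, as these are sums of vertical curves. So Lemma \ref{tori} applies to $\omega_1$.

By Theorem \ref{NM}, each interior $J_z$ is tamed by a form in the class $[\omega_1]$. On the boundary, $h_\tau^*\omega_1$ tames $h_\tau^*J$. By Lemma \ref{convex}, the loop $h_\tau^*\omega_1$ is contractible in the space $\mathcal S$ of forms isotopic to $\omega_1$. The exact sequence of the Moser fibration
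\[
\Symp(M,\omega_1)\cap\mathrm{Diff}_0(M)\longrightarrow\mathrm{Diff}_0(M)\longrightarrow\mathcal S
\]
now shows that $f=h_1$ lies in $\Symp_0(M,\omega_1)$.
\end{proof}

For small blowups we use the usual comparison with the stabilizer of a ball; compare \cite{LP}.

\begin{lemma}\label{small}
Let $f'$ be a Hamiltonian diffeomorphism of order $k$ of an irrational ruled $(M',\omega')$, acting unitarily on disjoint Darboux balls centered at $p_1,\dots,p_r$. On the blowup along sufficiently small concentric balls, the induced map lies in $\Symp_0$.
\end{lemma}

\begin{proof}
Let $h_\tau$ be a Hamiltonian isotopy from the identity to $f'$. The $k$th power of the loop $h_\tau(p_i)$ is an orbit of a loop in $\Ham(M',\omega')$, so it is contractible \cite[Section 9.1]{MSJ}. As $\pi_1(M')$ is torsion-free, $h_\tau(p_i)$ is contractible. The diagonals in $(M')^r$ have codimension four, so $(h_\tau(p_i))_i$ is contractible in the ordered configuration space. By homotopy lifting, we may assume that $h_\tau$ fixes each $p_i$.

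Choose a path $A_{i,\tau}$ in $\mathrm U(2)$ that is homotopic in $\mathrm{Sp}(4,\R)$, with fixed ends, to $dh_\tau(p_i)$. Then $h_\tau^{-1}A_{i,\tau}$ is a loop of symplectic germs at $p_i$, based at the identity. Rescaling deforms it to its loop of derivatives, which is contractible. Cutting off the Hamiltonians that generate a contraction gives a based loop $q_\tau$ of symplectomorphisms with these germs.

The path $h_\tau q_\tau$ joins the identity to $f'$ and equals $A_{i,\tau}$ on a fixed small ball about $p_i$. It therefore lifts to all smaller blowups.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Proposition \ref{arnold} shows that each of (1) and (3) implies (2). A circle model with a circle-invariant K\"ahler form shows that (2) implies (3). The last sentence of the theorem follows from Section \ref{blowups} and Lemma \ref{minimal}.

We prove that (2) implies (1) by induction on $n$. If $e(f)=0$, and in particular if $n=0$, this follows from Corollary \ref{ezero}. Otherwise there is an interior index. By Lemma \ref{interior}, the minimal area $\varepsilon$ of an exceptional class is then less than $\omega(F)/2$. The exceptional classes of area $\varepsilon$ are thus pairwise orthogonal, and by Theorem \ref{effective}(2) they are represented by disjoint invariant spheres. Blow down all of them. The resulting map $f'$ is split, hence Hamiltonian by induction.

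Blowing up concentric balls of capacity $t\in(0,\varepsilon]$ gives a path of invariant forms $\omega_t$ on $M$ with $\omega_\varepsilon=\omega$. The contracted classes $E$ have area $t$, and the classes $F-E$ have area $\omega(F)-t$. All other exceptional classes have constant areas strictly between $\varepsilon$ and $\omega(F)-\varepsilon$. So Proposition \ref{stability} applies, and together with Lemma \ref{small} it gives $f\in\Symp_0(M,\omega)$.

It remains to consider the flux. The orbits of any loop in $\Symp_0(M,\omega)$ are contractible. For $g\ge2$ this holds because $\pi_1(M)$ has trivial center, and for $g=1$ because $\chi(M)=n\ne0$ \cite{Go}. The cup product of $[\omega]$ with the flux of the loop is dual to a multiple of the orbit class, so it vanishes. Since $\omega(F)\ne0$, multiplication by $[\omega]$ is injective on $H^1(M,\R)$. Thus every loop has zero flux, and the flux is a homomorphism $\Symp_0(M,\omega)\to H^1(M,\R)$ with kernel $\Ham(M,\omega)$ \cite[Section 10.2]{MS}. It vanishes on $f$, which has finite order. \qed

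\section{The sharp range and non-cyclic groups}\label{sec:final}

\subsection{Cyclic groups}
By Theorem \ref{main2}, a non-trivial periodic symplectomorphism is Hamiltonian exactly when it is split. Theorem \ref{main3} therefore follows from Corollary \ref{ezero}, Proposition \ref{epositive} and Theorem \ref{criterion}.

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Let $f$ be Hamiltonian of order $k$ with $e(f)>0$. In a circle model, some center lies on a component whose multiplicity is divisible by $k$. The first blowup in its fiber creates a node with multiplicities $(1,1)$. Blowing up a node $(p,q)$ creates the nodes $(p,p+q)$ and $(p+q,q)$. So at least $\ell(k)$ blowups are needed to create that component, and $n\ge\ell(k)+1$. Thus $n\le\ell(k)$ forces $e(f)=0$, and then $f$ extends.

(2) Let $n\ge\ell(k)+1$, and let $\Z_k$ rotate the second factor of $\Sigma\times\mathbb{CP}^1$. Blow up a point of $S$, and then $\ell(k)-1$ nodes following a shortest sequence of moves. This produces a fixed sphere. Blow up a point of that sphere, and then $n-\ell(k)-1$ further points of $S$. The resulting projective surface is diffeomorphic to $M$, since non-minimal ruled $4$-manifolds are determined by $g$ and $n$. With an invariant K\"ahler form, the generator $f$ is split and $e(f)=1$. Apply Theorems \ref{main2} and \ref{main3}(2).

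We turn to the bounds. After $j-1$ moves, both entries are at most the $(j+1)$st Fibonacci number, which is at most $(\frac{1+\sqrt5}2)^j$. This gives the lower bound.

For the upper bound, let $U,V\in\mathrm{SL}_2(\Z/k)$ be the matrices of the two moves. By Selberg's theorem, the associated Cayley graphs form a family of expanders \cite[Section 4.4]{Lu}. That is, there is $\eta>0$, independent of $k$, with
\[
|UA\setminus A|+|VA\setminus A|\ge\eta|A|
\]
for every subset $A$ containing at most half of the group. Inverses are not needed here, because $|U^{-1}A\setminus A|=|UA\setminus A|$, and likewise for $V$. The group has fewer than $k^3$ elements, so positive words in $U,V$ of length $O(\log k)$ cover more than half of it. Every element is then a product of two such words. This applies in particular to a matrix taking $(1,1)$ to $(0,1)$.
\end{proof}

\begin{example}
The first case outside the range of Theorem \ref{main1}(1) is $k=2$, $b_2=5$, which is the setting of \cite{CK}. If $e(f)>0$, then $E_1$ comes from a point of $S\cup S'$, $E_2$ from the resulting node, and $E_3$ from a point of the fixed sphere in the class $E_2$. Each of the two circle models has one fiber component whose class does not occur in a general model. These classes are $E_1-E_2-E_3$ and $F-E_1-E_2-E_3$. Hence $f$ is always Hamiltonian, and it extends for $\omega$ exactly when
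\[
\omega(E_2)+\omega(E_3)<\max\{\omega(E_1),\ \omega(F-E_1)\}.
\]
\end{example}

\begin{remark}
Section 5 of \cite{LZ} reports, with reference to \cite{CK}, homologically trivial actions of even order greater than two that do not extend even after a change of form. Theorem \ref{main2} shows that no such actions exist on non-minimal irrational ruled $4$-manifolds. The obstruction created by blowing up a general point of a fixed sphere disappears once the blowup is made small and its center is moved to a pole. Also, for orders $4$ and $6$ the values $b_2=5$ and $b_2=7$ given there lie in the range of Theorem \ref{main1}(1).
\end{remark}

\subsection{Non-cyclic groups}

\begin{proof}[Proof of Theorem \ref{main4}]
Every non-trivial element of $G$ is split, so the action is fiberwise. Blow down equivariantly to an $S^2$-bundle. By the proof of Lemma \ref{minimal}, $G$ acts effectively on each fiber by M\"obius transformations. If $n>0$, the center of the last blowdown is fixed by $G$, and then $G$ is cyclic. Hence $n=0$.

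Each non-trivial element fixes two sections. Two such elements with a common fixed point generate a cyclic group, so they fix the same sections. As $G$ is not cyclic, we obtain at least three disjoint sections with non-trivial stabilizers. Send three of them to $0,1,\infty$. This gives a smooth trivialization $M\cong\Sigma\times\mathbb{CP}^1$ that is holomorphic on fibers.

There are finitely many conjugacy classes of embeddings $G\to\mathrm{PSL}_2(\C)$, and each embedding has finitely many points with non-trivial stabilizer. So only finitely many embeddings give non-trivial stabilizers to all of $0,1,\infty$. The action on the fiber is therefore independent of the point of $\Sigma$. After conjugation it is by rotations.

As in Lemma \ref{minimal}, $\omega$ is equivalent to a form taming the product complex structure. It is thus equivalent to the $\mathrm{SO}(3)$-invariant product forms, one of which represents $[\omega]\in\mathcal P$. Theorem \ref{isotopy} completes the proof.
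\end{proof}

\end{document}
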